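\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Bimodal}{\text{\normalfont\scshape Bimodal}}
\newcommand{\Sample}{\text{\normalfont\scshape Sample}}
\newcommand{\Compress}{\text{\normalfont\scshape Compress}}
\newcommand{\FAIL}{\text{\normalfont\scshape Fail}}
\setlist{itemsep=3pt,topsep=5pt}

\title{A Short Proof of the Single-Exponential Bounds for\\
Directed Feedback Vertex Set on Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Saurabh, and Xue showed that \textsc{Directed Feedback Vertex
Set} on planar digraphs can be solved in randomized time
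$(2+\sqrt5)^k n^{O(1)}$ and in deterministic time $8.03^k n^{O(1)}$, in
polynomial space. We give a simpler proof of their theorem, which also
lowers the deterministic bound to $7.75^k n^{O(1)}$. The main observation
is that if a plane digraph has two disjoint feedback vertex sets $W$ and
$X$, then at most $|W|+|X|$ other vertices are nonbimodal in the union of
its directed cycles. Iterative compression and plain enumeration therefore
suffice, and no branching on faces is needed. For the randomized bound,
we replace a two-parameter recurrence by a product along a single
sequence of deletions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In \textsc{Directed Feedback Vertex Set} (\textsc{DFVS}), one must make
an $n$-vertex digraph acyclic by removing at most $k$ vertices. Chen, Liu,
Lu, O'Sullivan, and Razgon~\cite{CLLOR08} proved the problem
fixed-parameter tractable, with running time $4^k k!\,n^{O(1)}$. For
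undirected graphs it has long been known how to avoid the factorial.
Becker, Bar-Yehuda, and Geiger~\cite{BBG00} did so by sampling vertices in
proportion to their degrees. Guo et al.~\cite{GGHNW06} and Dehne et
al.~\cite{DFLRS07} did so deterministically, using the iterative
compression technique of Reed, Smith, and Vetta~\cite{RSV04}.

Two recent papers treat planar digraphs. Sheng and Xiao~\cite{SX26} found
a polynomial kernel, and Lokshtanov, Saurabh, and Xue~\cite{LSX26} found
the first single-exponential algorithms. The main theorem
of~\cite{LSX26} gives randomized time $(2+\sqrt5)^k n^{O(1)}$ and
deterministic time $8.03^k n^{O(1)}$, each in polynomial space. The
deterministic half is the more involved one. It branches on faces while
maintaining a set of undeletable vertices and a set of marked faces. A
second planarity argument, on a vertex--face incidence graph, supplies
the face to branch on, and a numerically optimized potential balances the
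branching against a final enumeration.

\paragraph{Our results.}
We show that these devices can be dispensed with. We prove the theorem
of~\cite{LSX26} in the following slightly stronger form.

\begin{theorem}[main theorem]
\label{thm:main}
On planar digraphs, \textsc{DFVS} can be solved in polynomial space by a
randomized algorithm with one-sided error in time
\[
  (2+\sqrt5)^k n^{O(1)},
\]
and in polynomial space by a deterministic algorithm in time
\[
  7.75^k n^{O(1)}.
\]
\end{theorem}

Our aim is simplicity; refinements of face branching with bases $7.589$
and $7.435$ are announced without proof in~\cite{LSX26}. Apart from basic
facts about plane graphs, the only result we use without proof is the
classical polynomial-time algorithm for planar feedback arc set, on
which~\cite{LSX26} also relies.

\paragraph{Vertex weights.}
We keep two ideas from~\cite{LSX26} and include short proofs of both. Give
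each vertex a weight that measures how often incoming and outgoing arcs
alternate around it. The first idea is that every feedback vertex set $X$
carries at least half of the total weight, less $|X|$. The second is that
a solution of weight zero can be found in polynomial time. It extends an
argument of Bai, Cao, and Xiao~\cite{BCX26} for embeddings in which the
incoming arcs are consecutive at every vertex. What remains is to find
the solution vertices of positive weight.

\paragraph{Randomized algorithm.}
We use the sampling procedure of~\cite{LSX26} with a shorter analysis.
Instead of setting up and solving a recurrence, we follow the least
favorable sequence of correct samples. When $i$ of its samples remain,
the solution still has weight at least $i$. Multiplying the resulting
probabilities gives the bound.

\paragraph{Deterministic algorithm.}
The new step is to apply the weight inequality to \emph{two} solutions.
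If $W$ and $X$ are disjoint feedback vertex sets, each takes nearly half
of the weight, and at most $|W|+|X|$ is left for all other vertices.
Iterative compression provides exactly this situation, with $W$ known,
$|W|=j+1$, and $|X|\le j$. There are then at most $3j+1$ vertices of
positive weight outside $W$, and we try all choices of at most $j$ of them.

Compressing and then enumerating over linearly many candidates is the
scheme of~\cite{GGHNW06,DFLRS07} for undirected graphs. There the
candidates are the vertices of degree at least three after reduction,
and Cao, Chen, and Liu~\cite{CCL15} bound their number by $3j$. Our
observation is that vertices of positive weight play the same role in
plane digraphs.

\paragraph{Organization.}
Weights are defined in Section~\ref{sec:prelims}, and their properties
are proved in Section~\ref{sec:tools}. Sections~\ref{sec:randomized}
and~\ref{sec:deterministic} prove the two halves of
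Theorem~\ref{thm:main} and can be read independently. We close with two
questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Digraphs and solutions.}
A \emph{DFVS} of a digraph $D$ is a vertex set that meets all directed
cycles. A \emph{solution} of $(D,k)$ is a DFVS with at most $k$ vertices.
Vertices with loops are forced into the solution, and repeated copies of
an arc are irrelevant. We thus assume that $D$ has neither, and that
$0\le k\le n$. We compute a plane embedding of the input
once~\cite{HT74} and use its restriction for every subdigraph.

\paragraph{Corners and weights.}
The \emph{core} of a plane digraph $D$ is the union of its directed
cycles. A \emph{corner} at a vertex $v$ of the core is a sector between
two arcs of the core that are consecutive around $v$. It is
\emph{alternating} if one of these arcs enters $v$ and the other leaves
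$v$, and \emph{consistent} otherwise. The number of alternating corners at
$v$ is even and nonzero, so we can write it as
\[
  2w_D(v)+2
\]
for an integer $w_D(v)\ge0$, the \emph{weight} of $v$. Vertices outside
the core get weight zero. A vertex is \emph{positive} if its weight is
at least one. At the other vertices of the core, called \emph{bimodal},
the incoming arcs of the core are consecutive. We put
$w_D(S)=\sum_{v\in S}w_D(v)$ and $L(D)=w_D(V(D))$. The core and the
weights are computable in polynomial time.

\begin{observation}
\label{obs:monotone}
For every $Y\subseteq V(D)$, a positive vertex of $D-Y$ is positive in $D$.
\end{observation}
\begin{proof}
The core of $D-Y$ is contained in that of $D$, and erasing arcs from the
cyclic order around a vertex cannot increase the number of alternations.
\end{proof}

\section{Structural tools}
\label{sec:tools}

Lemmas~\ref{lem:weight} and~\ref{lem:bimodal} are versions of results
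in~\cite[Section~3]{LSX26}. Corollary~\ref{cor:two} is the additional
ingredient.

\subsection{The weight of one and of two solutions}

\begin{lemma}
\label{lem:weight}
Every DFVS $X$ of a plane digraph $D$ satisfies $L(D)\le 2|X|+2w_D(X)$.
\end{lemma}
\begin{proof}
By summing over the connected components of the core, we may assume that
$D$ is connected, nonempty, and equal to its core. Let it have $n$
vertices and $m$ arcs, and write $L=L(D)$. Of the $2m$ corners, $2n+2L$
are alternating, so $2(m-n-L)$ are consistent.

The closed walk around a face changes between following and opposing the
arcs exactly at the consistent corners, so each face has an even number
of these. Hence at most $m-n-L$ faces have a consistent corner. By
Euler's formula there are $m-n+2$ faces, and so at least $L+2$ faces have
none. Each such face is bounded by a closed directed walk, and therefore
contains an alternating corner at a vertex of $X$. There are
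$2|X|+2w_D(X)$ such corners, and each lies in only one face.
\end{proof}

\begin{corollary}
\label{cor:two}
If $W$ and $X$ are disjoint DFVSs of a plane digraph $D$, then at most
$|W|+2|X|$ positive vertices lie outside $W$.
\end{corollary}
\begin{proof}
Averaging the inequalities of Lemma~\ref{lem:weight} for $W$ and for $X$
gives
\[
  L(D)-w_D(W)-w_D(X)\le |W|+|X|.
\]
The left side is the total weight outside $W\cup X$. So at most $|W|+|X|$
positive vertices lie outside $W\cup X$, and at most $|X|$ more lie in $X$.
\end{proof}

\subsection{Solutions without positive vertices}

We use the algorithmic form of the Lucchesi--Younger theorem~\cite{LY78}.
Frank~\cite{Frank81} gives it for arc sets meeting all directed cuts; the
statement below is its planar dual.

\begin{theorem}[\cite{LY78,Frank81}]
\label{thm:fas}
In a planar digraph with nonnegative integer arc costs, a cheapest set of
arcs meeting all directed cycles can be computed in polynomial time.
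\end{theorem}

\begin{lemma}
\label{lem:bimodal}
There is a polynomial-time procedure $\Bimodal(D,k)$ that, for a plane
digraph $D$, returns a solution of $(D,k)$ without positive vertices if
there is one, and $\FAIL$ otherwise.
\end{lemma}
\begin{proof}
Vertices outside the core are never needed, so replace $D$ by its core.
Replace each bimodal vertex $v$ by an arc $v^-v^+$, where $v^-$ takes the
arcs entering $v$ and $v^+$ takes those leaving $v$. Both groups are
consecutive around $v$, so the digraph stays planar. Give the new arcs
cost $1$ and the old arcs cost $k+1$.

Contracting the new arcs is a bijection between the directed cycles of
the two digraphs, and a cycle uses $v^-v^+$ exactly when its image visits
$v$. Thus the arc sets of cost at most $k$ that meet all directed cycles
are exactly the sets $\{v^-v^+ : v\in B\}$, where $B$ is a solution
without positive vertices. Apply Theorem~\ref{thm:fas}.
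\end{proof}

\section{Randomized algorithm}
\label{sec:randomized}

The following procedure, from~\cite{LSX26}, deletes random positive
vertices until $\Bimodal$ can finish the solution.

\begin{mdframed}[linewidth=.5pt,innertopmargin=8pt,innerbottommargin=8pt]
\noindent\textbf{Procedure $\Sample(D,k)$.}
\begin{enumerate}[label=\arabic*.]
\item If $\Bimodal(D,k)$ returns a set, return that set.
\item If $k=0$ or $L(D)=0$, return $\FAIL$.
\item Pick a vertex $v$ with probability $w_D(v)/L(D)$. If
$\Sample(D-v,k-1)$ returns a set $S$, return $S\cup\{v\}$. Otherwise
return $\FAIL$.
\end{enumerate}
\end{mdframed}

\begin{theorem}
\label{thm:randomized}
Given a planar digraph $D$ and an integer $k$, a randomized algorithm
using time $(2+\sqrt5)^k n^{O(1)}$ and polynomial space outputs a solution
or $\FAIL$. If a solution exists, it outputs one with probability at
least $1/2$.
\end{theorem}
\begin{proof}
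Let $\varphi=2+\sqrt5$, so that $4/\varphi+1/\varphi^2=1$. The procedure
$\Sample$ takes polynomial time, and any set it returns is a solution.
We show that if a solution $X$ exists, then $\Sample(D,k)$ succeeds with
probability at least $\varphi^{-(k+1)}$. Then $O(\varphi^k)$ independent
runs prove the theorem.\footnote{To use only fair coins in Step~3, draw a
uniform integer below the least power of two that is at least $2kL(D)$,
reduce it modulo $L(D)$, and assign $w_D(v)$ residues to each $v$. Here
$k$ is the initial budget. Each probability is at least $1-1/(2k)$ times
its intended value, so the success probability is at worst halved.}

For $Y\subseteq X$, let $\pi(Y)$ be the success probability of
$\Sample(D-Y,k-|Y|)$. Call $Y$ \emph{final} if this call returns in
Step~1, in which case $\pi(Y)=1$. If $Y$ is not final, then the solution
$X\setminus Y$ of $(D-Y,k-|Y|)$ has weight
$\omega=w_{D-Y}(X\setminus Y)\ge1$, and the call reaches Step~3. Among
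the vertices of $X\setminus Y$ that are positive in $D-Y$, let $x$
minimize $\pi(Y\cup\{x\})$. By Lemma~\ref{lem:weight},
\begin{equation}
\label{eq:step}
  \pi(Y)\ \ge\ \frac{\omega}{L(D-Y)}\,\pi(Y\cup\{x\})
  \ \ge\ \frac{\omega}{2(k-|Y|)+2\omega}\,\pi(Y\cup\{x\}).
\end{equation}

Start from $Y=\emptyset$ and keep adding this vertex $x$ until $Y$ is
final. Say this takes $t\le k$ steps, and put $h=\lceil (k-t)/2\rceil$.
When $i\ge1$ steps remain, we have $k-|Y|=k-t+i\le 2h+i$. We also have
$\omega\ge i$, because by Observation~\ref{obs:monotone} the $i$ vertices
still to be added are all positive in $D-Y$. So the last fraction
in~\eqref{eq:step} is at least $i/(4h+4i)$, and the binomial theorem gives
\[
  \frac1{\pi(\emptyset)}
  \ \le\ \prod_{i=1}^{t}\frac{4(h+i)}{i}
  \ =\ 4^t\binom{t+h}{t}
  \ \le\ \varphi^{t+2h}\Bigl(\frac4\varphi+\frac1{\varphi^2}\Bigr)^{t+h}
  \ \le\ \varphi^{k+1}. \qedhere
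\]
\end{proof}

\paragraph{Remark.}
The one-step bound and the closing binomial estimate are as
in~\cite[Section~4.2]{LSX26}. There the product is obtained from a
recurrence in $k$ and the number $p$ of positive solution vertices, whose
solution is asserted to be monotone in $p$. That step needs repair: the
resulting bound $\prod_{i=1}^p(4+2(k-p)/i)$ on the inverse success
probability is larger at $p=k-1$ than at $p=k$ when $k$ is large.
Counting the steps that remain avoids the issue.

\section{Deterministic algorithm}
\label{sec:deterministic}

Suppose that we know a DFVS $W$ of size $k+1$ and want a solution $X$. We
guess $Z=X\cap W$ and delete it. What is left of $W$ and $X$ is a pair of
disjoint DFVSs, so by Corollary~\ref{cor:two} few positive vertices lie
outside $W$. We guess which of them belong to $X$ and leave the rest to
$\Bimodal$.

\begin{mdframed}[linewidth=.5pt,innertopmargin=8pt,innerbottommargin=8pt]
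\noindent\textbf{Procedure $\Compress(D,k,W)$.}
\begin{enumerate}[label=\arabic*.]
\item For every proper subset $Z$ of $W$, put $j=k-|Z|$ and do the
following.
\begin{enumerate}[label=(\alph*)]
\item Let $P$ be the set of positive vertices of $D-Z$ outside $W$. If
$|P|>3j+1$, skip this $Z$.
\item For every $Y\subseteq P$ with $|Y|\le j$, call
$\Bimodal(D-Z-Y,\,j-|Y|)$. If it returns a set $B$, return $Z\cup Y\cup B$.
\end{enumerate}
\item Return $\FAIL$.
\end{enumerate}
\end{mdframed}

\begin{theorem}
\label{thm:deterministic}
Given a planar digraph $D$ and an integer $k$, a deterministic algorithm
using time $7.75^k n^{O(1)}$ and polynomial space finds a solution or
correctly reports that none exists.
\end{theorem}
\begin{proof}
Let $W$ be a DFVS of size $k+1$. Any set returned by $\Compress(D,k,W)$
is a solution. Conversely, let $X$ be a solution and consider
$Z=X\cap W$. Then $W\setminus Z$ and $X\setminus Z$ are disjoint DFVSs of
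$D-Z$, of sizes $j+1$ and at most $j$. Corollary~\ref{cor:two} gives
$|P|\le3j+1$, so $Z$ is not skipped. For $Y=X\cap P$, the set
$X\setminus(Z\cup Y)$ is a solution of $(D-Z-Y,\,j-|Y|)$. None of its
vertices is positive in $D-Z$, and so by Observation~\ref{obs:monotone}
none is positive in $D-Z-Y$. Hence this call to $\Bimodal$ succeeds.

For each $j\in\{0,\dots,k\}$ there are $\binom{k+1}{j+1}$ choices of $Z$.
For each of them, the number of sets $Y$ tried is at most
\[
  \sum_{i=0}^{j}\binom{3j+1}{i}
  \ \le\ \sum_{i=0}^{3j+1}\binom{3j+1}{i}2^{j-i}
  \ =\ 2^j\Bigl(\frac32\Bigr)^{3j+1}
  \ \le\ 6.75^{\,j+1}.
\]
Up to a polynomial factor, the running time of $\Compress$ is therefore
at most
\[
  \sum_{j=0}^{k}\binom{k+1}{j+1}6.75^{\,j+1}\ \le\ 7.75^{\,k+1}.
\]
Generating the sets $Z$ and $Y$ one at a time takes polynomial space.

Finally, we supply $W$ by iterative compression~\cite{RSV04}. Number the
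vertices $v_1,\dots,v_n$, and let $D_i$ be induced by the first $i$ of
them. The empty set is a solution of $(D_0,k)$. If $S$ is a solution of
$(D_{i-1},k)$, then $W=S\cup\{v_i\}$ is a DFVS of $D_i$. Either $W$ is
already a solution of $(D_i,k)$, or $|W|=k+1$ and we call
$\Compress(D_i,k,W)$. If that call fails, then $(D_i,k)$ has no solution,
and neither has $(D,k)$. If no call fails, we reach a solution of $(D,k)$
after at most $n$ calls.
\end{proof}

Theorems~\ref{thm:randomized} and~\ref{thm:deterministic} together prove
Theorem~\ref{thm:main}.

\section{Conclusion and open problems}
\label{sec:conclusion}

Both bounds come from one count of corners. Applied to one solution, it
shows that weighted sampling works. Applied to two disjoint solutions, it
shows that enumeration works.

Can the randomized bound be matched deterministically? By the count in
Section~\ref{sec:deterministic}, it would be enough to find, in time
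$(1+\sqrt5)^j n^{O(1)}$, a DFVS of size at most $j$ whenever there is one
disjoint from a given DFVS of size $j+1$. We also do not know whether
\textsc{DFVS} on planar digraphs can be solved in time $2^{o(k)}n^{O(1)}$.

\end{document}
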